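\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\x}{\times}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ham}{\operatorname{Ham}}

\begin{document}

\title{Holomorphic spheres and leafwise coisotropic intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G\"urel and Kang on leafwise intersection points for coisotropic submanifolds of restricted contact type. The proof follows the action along a perturbed holomorphic sphere on which one Hamiltonian is switched on slowly. It uses no Floer homology, action selector or Lagrange multiplier. With one more estimate it also gives Kang's existence theorems for contact and stable coisotropic submanifolds.
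\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Kang \cite{Ka} developed Rabinowitz Floer theory for coisotropic submanifolds of any codimension. His first theorem, also proved by G\"urel \cite{Gu}, produces a leafwise intersection point for every Hamiltonian diffeomorphism whose Hofer norm lies below an explicit threshold. We deduce this theorem directly from Gromov compactness and the existence of a perturbed holomorphic sphere through a given point.

Let $\Sigma$ be a closed coisotropic submanifold of codimension $k\geq1$ in a symplectic manifold $(M^{2n},\om)$, and write $\om_\Sigma=\om|_\Sigma$. The following notions are due to Bolle \cite{Bo}.

\begin{Def}
We call $\Sigma$ {\em stable} if it carries 1-forms $\alpha_1,\dots,\alpha_k$ such that $\ker\om_\Sigma\subset\ker d\alpha_i$ for all $i$ and $\alpha_1\wedge\dots\wedge\alpha_k\wedge\om_\Sigma^{n-k}$ vanishes nowhere. It has {\em contact type} if in addition $d\alpha_i=\om_\Sigma$. It has {\em restricted contact type} if each $\alpha_i$ is the restriction of a primitive $\lambda_i$ of $\om$ defined on all of $M$.
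\end{Def}

\noindent\textbf{Assumptions on manifolds.}
\begin{itemize}
\item $\om$ vanishes on $\pi_2(M)$. This is automatic in the restricted contact case.
\item $M$ is closed or {\em convex at infinity}. The latter means that outside a compact set it is the end $\big((1,\infty)\x Y,d(r\alpha)\big)$ of the symplectization of a closed contact manifold $(Y,\alpha)$.
\end{itemize}

\noindent\textbf{Convention and Notations.}
\begin{itemize}
\item Hamiltonians have compact support, $i_{X_F}\om=-dF$, and $\phi_F$ is the time-one map. The sign is opposite to that in \cite{Ka}, which affects none of the theorems.
\item We put $\|F\|_+=\int_0^1\max F_t\,dt$, $\|F\|_-=-\int_0^1\min F_t\,dt$ and $\|F\|=\|F\|_++\|F\|_-$. The Hofer norm of $\phi\in\Ham_c(M,\om)$ is $\|\phi\|=\inf\{\|F\|\mid\phi_F=\phi\}$.
\item $\Omega(v)$ is the symplectic area of a disk bounded by a contractible loop $v:S^1=\R/\mathbb Z\to M$.
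\item An {\em orbit} of a Hamiltonian is a 1-periodic orbit which is contractible in $M$.
\item On $\R^k$ we use the norm $|\eta|=\max_i|\eta_i|$.
\end{itemize}

On a stable $\Sigma$, let $R_1,\dots,R_k$ be the frame of $\ker\om_\Sigma$ with $\alpha_i(R_j)=\delta_{ij}$, and set $R_\eta=\sum_j\eta_jR_j$. Bolle's equation for a loop $q:S^1\to\Sigma$ and a vector $\eta\in\R^k$ is
\begin{equation}\tag{Bo}\label{Bo}
\p_tq=R_\eta(q).
\end{equation}

\subsection{Leafwise intersections}
Let $L_x$ be the leaf through $x\in\Sigma$ of the foliation tangent to $\ker\om_\Sigma$. If $\phi(x)\in L_x$, then $x$ is a {\em leafwise intersection point} of $\phi$. With $\inf\emptyset=\infty$, set
$$
\wp(\Sigma)=\inf\big\{|\Omega(q)|\ \big|\ q\text{ solves \eqref{Bo}, is contractible in }M,\text{ and }\Omega(q)\neq0\big\}.
$$
We keep the lettering of \cite{Ka}. The main theorem is the following.

\begin{ThmA}
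Suppose that $M$ is convex at infinity and $\Sigma$ has restricted contact type. Then every $\phi\in\Ham_c(M,\om)$ with $\|\phi\|<\wp(\Sigma)$ has a leafwise intersection point.
\end{ThmA}

A {\em model neighborhood} of $\Sigma$ is a neighborhood identified with $U=\Sigma\x(-\rho,\rho)^k$, with coordinates $(q,p)$, in such a way that $\Sigma=\{p=0\}$ and
\begin{equation}\label{model}
\om=\om_\Sigma+\sum_{j=1}^kd(p_j\alpha_j).
\end{equation}

\begin{ThmB}
Suppose that $\Sigma$ has contact type and that $X_F$ is supported in a compact subset of a model neighborhood. If $\|F\|<\wp(\Sigma)$, then $\phi_F$ has a leafwise intersection point.
\end{ThmB}

\subsection{Displacement energy}
Let $e(\Sigma)$ be the infimum of $\|F\|$ over all $F$ with $\phi_F(\Sigma)\cap\Sigma=\emptyset$.

\begin{ThmD}
If $\Sigma$ is stable and $e(\Sigma)<\infty$, then \eqref{Bo} has a solution $q$, contractible in $M$, with $0<|\Omega(q)|\leq e(\Sigma)$.
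\end{ThmD}

Theorem A is proved in Sections 2--4. Section 5 is needed only for Theorems B and D. We do not treat Theorems C and E of \cite{Ka}, which concern a generic multiplicity bound and Rabinowitz Floer homology itself.

\subsection{History and related results}
The study of leafwise intersections began with Moser \cite{Mo}. Conditions on the Hofer norm appear in the work of Hofer \cite{H}, Dragnev \cite{Dr}, Ginzburg \cite{Gi} and Ziltener \cite{Z}. Albers--Frauenfelder \cite{AF} proved Theorem A for bounding hypersurfaces. Theorem D has precursors in \cite{Bo,Gi,CFP}.

We know of two earlier proofs of Theorem A. Kang's uses a Rabinowitz functional with $k$ Lagrange multipliers. It requires bounds for the multipliers along flow lines, an analysis of breaking at a Morse--Bott critical manifold, and an approximation when $\Sigma$ has no global defining functions. G\"urel's proof is shorter, and is the closest to ours. It rests on an action selector built from filtered Floer homology, on a continuation trajectory whose energy is bounded by the selector, on an asymptotically sharp estimate for auxiliary 2-forms, and on the nowhere density of the action spectrum. The proof below needs none of these ingredients.

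From \cite{Gu} we take the family of Hamiltonians $F+\sigma\chi H$, with $H$ concentrated near $\Sigma$, and the limit in Lemma \ref{limit}. This scheme descends from Hofer's energy-capacity argument \cite{H}; see also \cite{FGS,Gi}. Abbondandolo--Haug--Schlenk \cite{AHS} showed that Gromov compactness and solutions through a prescribed point can replace Floer homology in the construction of a selector. Stretching a perturbed sphere goes back to Hofer--Viterbo \cite{HV}, and slow homotopies are used by Oh \cite{Oh}. The auxiliary 1-forms of Section 5 come from \cite{Bo,Gi,CFP,Ka}.

Our contribution consists of two shortcuts. In Proposition \ref{main}, the selector is replaced by the sign of the derivative of one real function. In Step 1 of the proof of Theorem A, a comparison of action values replaces the energy estimate of \cite{Gu}.

\section{Coisotropic submanifolds}

We use the following case of the coisotropic neighborhood theorem; see also \cite[Section 2.1]{Gi}.

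\begin{Prop}[Bolle \cite{Bo}]
Every closed stable coisotropic submanifold has a model neighborhood.
\end{Prop}

Fix a model neighborhood $U$, and regard $R_j$ as a vector field on $U$ with zero $p$-component. By \eqref{model} and stability, $i_{R_j}\om=-dp_j$. Hence a function $H=H(p)$ has Hamiltonian vector field
\begin{equation}\label{XH}
X_H=R_{\nabla H(p)}.
\end{equation}
Its flow preserves $p$ and moves $q$ within a leaf.

Let $h(p)=\exp\big(1-1/(1-\sum p_j^2)\big)$ if $\sum p_j^2<1$, and $h(p)=0$ otherwise. Then $0\leq h\leq1$, and the only critical values of $h$ are $0$ and $1$. For a constant $C>0$ and $0<\eps<\rho$, set
$$
H_\eps=C\,h(p/\eps)
$$
on $U$, and extend it by zero to $M$. By \eqref{XH} we have the following.

\begin{Lemma}\label{orbits}
On a constant orbit of $H_\eps$, the value of $H_\eps$ is $0$ or $C$. A nonconstant orbit has the form $v(t)=(q(t),p)$ with $|p|\leq\eps$, where $q$ is contractible in $M$ and solves \eqref{Bo} with $\eta=\nabla H_\eps(p)\neq0$.
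\end{Lemma}

Suppose that $\beta_1,\dots,\beta_k$ are 1-forms on $M$ with $\beta_i|_\Sigma=\alpha_i$. Then $\beta_i(R_j)=\delta_{ij}$ along the compact set $\Sigma$. So there is $c>0$ such that, for all small $\eps$ and all $\eta\in\R^k$,
\begin{equation}\label{near}
|\beta_i(R_\eta)-\eta_i|\leq c\,\eps\,|\eta|\qquad\text{on }\{|p|\leq\eps\}.
\end{equation}

\section{The action functional}

This section contains standard material. Fix an $\om$-compatible almost complex structure $J$, and write $|\xi|^2=\om(\xi,J\xi)$. If $M$ is convex at infinity, we require $dr\circ J=-r\alpha$ for $r\geq2$. Below, $Q$ denotes a compact set $M\setminus\{r>r_0\}$ with $r_0\geq2$, or $M$ itself if $M$ is closed.

\subsection{Critical points}
The action of a contractible loop $v$ with respect to a Hamiltonian $K$ is
$$
\A_K(v)=-\Omega(v)+\int_0^1K(t,v(t))\,dt.
$$
Its differential is $d\A_K(v)\xi=-\int_0^1\om(\xi,\p_tv-X_K)\,dt$, so the critical points are the orbits of $K$.

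\begin{Lemma}\label{PS}
Let $K^j\to K$ in $C^1$, and let $v_j$ be contractible loops in $Q$ such that
$$
\int_0^1|\p_tv_j-X_{K^j}(t,v_j)|^2dt\longrightarrow0.
$$
Then a subsequence converges in $W^{1,2}$ to an orbit $v$ of $K$, and along it $\Omega(v_j)\to\Omega(v)$ and $\A_{K^j}(v_j)\to\A_K(v)$.
\end{Lemma}

\begin{proof}
Embed $M$ in a Euclidean space. The derivatives $\p_tv_j$ are bounded in $L^2$, so by Arzel\`a--Ascoli a subsequence converges uniformly to a contractible loop $v$. Then $\p_tv_j\to X_K(t,v)$ in $L^2$, and $v$ is an orbit. The cylinder of short geodesics between $v_j$ and $v$ has area tending to zero, which gives the last assertion.
\end{proof}

\subsection{Gradient flow lines}
Let $K_s$, $s\in\R$, be a smooth family of Hamiltonians. Floer's equation for $u:\R\x S^1\to M$ is
\begin{equation}\label{Floer}
\p_tu-X_{K_s}(t,u)=J\p_su.
\end{equation}
For a solution whose loops $u(s,\cdot)$ are contractible, put
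$$
a(s)=\A_{K_s}(u(s,\cdot)),\qquad E(s)=\int_0^1|\p_su|^2dt=\int_0^1|\p_tu-X_{K_s}|^2dt.
$$
The formula for $d\A_K$ gives
\begin{equation}\label{da}
a'(s)=-E(s)+\int_0^1(\p_sK_s)(t,u(s,t))\,dt.
\end{equation}
Suppose that $K_s=0$ for large $|s|$. We call a solution a {\em sphere} if it extends smoothly to $S^2=(\R\x S^1)\cup\{\pm\infty\}$. For a sphere, $a(\pm\infty)=0$.

The next theorem is our only input from elliptic theory; see \cite{Gr,Fl} and \cite[Chapters 4, 8 and 9]{MS}.

\begin{Thm}[Gromov, Floer]\label{Gromov}\hfill
\begin{enumerate}
\item[(i)] Suppose that all $K_s$ are supported in $Q$ and that $K_s=0$ for large $|s|$. For every $x\in Q$ there is a sphere $u$ with image in $Q$ and $u(0,0)=x$.
\item[(ii)] Suppose that $K$ does not depend on $s$. Any sequence of solutions $u_N:[-N,N]\x S^1\to Q$, $N\to\infty$, with uniformly bounded energy $\int|\p_su_N|^2$ has a subsequence converging in $C^\infty_{loc}$ to a solution on $\R\x S^1$.
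\end{enumerate}
\end{Thm}

\begin{proof}
Since $\om|_{\pi_2(M)}=0$, there are no nonconstant $J$-holomorphic spheres, so no bubbling occurs. Thus (ii) is Gromov compactness.

We recall the usual argument for (i). Let $Z$ be the space of pairs $(\tau,u)$, where $\tau\in[0,1]$ and $u$ is a null-homotopic sphere for $\tau K$ with $u(0,0)=x$. The function $r\circ u$ is subharmonic on $u^{-1}(M\setminus Q)$, so $u$ stays in $Q$ by the maximum principle. By \eqref{da}, its energy is at most $\int\max|\p_sK_s|\,ds$. Hence $Z$ is compact.

The space $Z$ is the zero set of a Fredholm section of index $2n-2n+1=1$. Over $\tau=0$ the energy vanishes, so the only solution is the constant $x$. This solution is regular, because $\bar\p$ is bijective on maps $S^2\to T_xM$ vanishing at one point. If there were no solution over $\tau=1$, a small perturbation of the section away from $\tau=0,1$ would turn $Z$ into a compact 1-manifold with exactly one boundary point, which is impossible.
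\end{proof}

\section{Slow perturbation of the action functional}

From now on we assume that
$$
F_t=0\quad\text{for }t\in[\tfrac12,1],\qquad \min F_t\leq0\leq\max F_t\quad\text{for all }t.
$$
The first condition is arranged by reparametrizing time. The second is automatic if $M$ is open, and otherwise is arranged by subtracting the mean value of $F_t$. These changes preserve $\phi_F$ and $\|F\|$, and do not enlarge the support of $X_F$.

Fix a smooth function $\chi\geq0$ on $S^1$, supported in $(\frac12,1)$, with $\int\chi=1$. For $H\in C_c^\infty(M)$, the flow of $F+\sigma\chi H$ follows $F$ during $[0,\frac12]$ and a reparametrization of the flow of $\sigma H$ during $[\frac12,1]$. The orbits of $\chi H$ are reparametrized orbits of $H$, with the same actions.

\subsection{An alternative}

\begin{Prop}\label{main}
Let $H\in C^\infty_c(M)$ be nonnegative and not identically zero, and put $D=\|F\|+\max H$. At least one of the following holds.
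\begin{enumerate}
\item[(I)] For some $\sigma\in[0,1]$, the Hamiltonian $F+\sigma\chi H$ has an orbit $v$ with $v(0)\in\Supp H$ and with action in $[-D,D]$.
\item[(II)] $H$ has an orbit $v$ with $0<\A_H(v)\leq\|F\|$.
\end{enumerate}
\end{Prop}

\begin{proof}
Choose smooth functions $f,g:\R\to[0,1]$ as follows. The function $f$ increases from $0$ to $1$ on $[-4,-3]$ and decreases to $0$ on $[-2,-1]$. The function $g$ increases from $0$ to $1$ on $[-3,-2]$ and decreases to $0$ on $[1,2]$. Both are locally constant elsewhere. For $N\in\N$ let
$$
K_s=f(s/N)\,F+g(s/N)\,\chi H.
$$
Fix a set $Q$ containing the supports of $F$ and $H$, and a maximum point $x_0$ of $H$. By Theorem \ref{Gromov}(i) there is a sphere $u_N$ in $Q$ with $u_N(0,0)=x_0$. Write $a_N$ and $E_N$ for its functions $a$ and $E$.

The table bounds the integral, over each stage, of the positive part of the last term in \eqref{da}.
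$$
\begin{array}{c|ccccc}
s/N&[-4,-3]&[-3,-2]&[-2,-1]&[-1,1]&[1,2]\\ \hline
K_s&0\to F&F\to F+\chi H&F+\chi H\to\chi H&\chi H&\chi H\to0\\
\text{bound}&\|F\|_+&\max H&\|F\|_-&0&0
\end{array}
$$
The bounds add up to $D$, and $a_N(\pm\infty)=0$. Therefore
\begin{equation}\label{apriori}
|a_N(s)|\leq D\quad\text{for all }s,\qquad\int_\R E_N\,ds\leq D.
\end{equation}
We now ask whether the action ever increases during the second stage.

\smallskip
\noindent\underline{Case 1}. {\em For infinitely many $N$ there is $s_N\in[-3N,-2N]$ with $a_N'(s_N)>0$.}

Put $v_N=u_N(s_N,\cdot)$ and $\sigma_N=g(s_N/N)$, so that $K_{s_N}=F+\sigma_N\chi H$. By \eqref{da},
$$
0\leq E_N(s_N)<\frac{g'(s_N/N)}{N}\int_0^1\chi(t)H(v_N(t))\,dt.
$$
This has two consequences: $E_N(s_N)\to0$, and $v_N(t)\in\Supp H$ for some $t\in[\frac12,1]$. Pass to a subsequence with $\sigma_N\to\sigma$. By Lemma \ref{PS}, a further subsequence of $v_N$ converges to an orbit $v$ of $F+\sigma\chi H$, whose action lies in $[-D,D]$ by \eqref{apriori}. The arc $v|_{[1/2,1]}$ meets $\Supp H$, and the flow of $H$ preserves $\Supp H$. So $v(0)=v(1)\in\Supp H$, and (I) holds.

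\smallskip
\noindent\underline{Case 2}. {\em For all large $N$, the function $a_N$ is nonincreasing on $[-3N,-2N]$.}

Then the table gives $a_N(-N)\leq\|F\|_++\|F\|_-=\|F\|$. For $s\geq-N$ we have $a_N'\leq-E_N$, and $a_N(+\infty)=0$. Hence
\begin{equation}\label{tail}
0\leq\int_s^\infty E_N\leq a_N(s)\leq\|F\|\qquad\text{for }s\geq-N.
\end{equation}
By Theorem \ref{Gromov}(ii), a subsequence of $u_N|_{[-N,N]\x S^1}$ converges to a solution $u$ of Floer's equation for $\chi H$, with $u(0,0)=x_0$. Its action $a$ satisfies $a'=-E$ and $0\leq a\leq\|F\|$. So there are $s_j\to-\infty$ with $E(s_j)\to0$. By Lemma \ref{PS}, a subsequence of $u(s_j,\cdot)$ converges to an orbit of $\chi H$ with action $\sup a\in[0,\|F\|]$.

It remains to exclude $a\equiv0$. In that case $E\equiv0$, so $u(0,\cdot)$ is an orbit of $\chi H$ through the critical point $x_0$. It is therefore constant, and $a(0)=\max H>0$, a contradiction. Thus (II) holds.
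\end{proof}

\subsection{Proof of Theorem A}
We apply Proposition \ref{main} to $H_\eps$ and let $\eps\to0$. The passage to the limit is the following lemma, which holds for any stable $\Sigma$.

\begin{Lemma}\label{limit}
Let $\beta_1,\dots,\beta_k$ be 1-forms on $M$ with $\beta_i|_\Sigma=\alpha_i$. Suppose that, for a sequence $\eps\to0$, there are orbits $v_\eps$ of $F+\sigma_\eps\chi H_\eps$ such that $v_\eps(0)\in\Supp H_\eps$ and all the integrals $\int_{v_\eps}\beta_i$ stay bounded. Then $\phi_F$ has a leafwise intersection point.
\end{Lemma}

\begin{proof}
The arc $v_\eps|_{[1/2,1]}$ ends in $\Supp H_\eps$, so it lies in $\{|p|\leq\eps\}$. Let $(q_\eps,p_\eps)=v_\eps(\frac12)$ be its starting point. By \eqref{XH}, its velocity is $\chi(t)R_{\eta_\eps}$, where $\eta_\eps=\sigma_\eps\nabla H_\eps(p_\eps)$. Write $\psi_\eta$ for the time-one map of $R_\eta$ on $\Sigma$. Since $\phi_F(v_\eps(0))=v_\eps(\frac12)$ and $v_\eps(0)=v_\eps(1)$, we have
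\begin{equation}\label{closing}
\phi_F\big(\psi_{\eta_\eps}(q_\eps),p_\eps\big)=(q_\eps,p_\eps).
\end{equation}

The integral of $\beta_i$ over $v_\eps|_{[0,1/2]}$ is bounded by $\max|\beta_i(X_F)|$. So its integral over $v_\eps|_{[1/2,1]}$ is bounded too. By \eqref{near}, the latter differs from $\eta_{\eps,i}$ by at most $c\eps|\eta_\eps|$. As this holds for every $i$, the quantity $(1-c\eps)|\eta_\eps|$ is bounded.

Pass to a subsequence with $\eta_\eps\to\eta$ and $q_\eps\to q\in\Sigma$. In the limit, \eqref{closing} reads $\phi_F(x)=q$ with $x=\psi_\eta(q)$. The points $x$ and $q$ lie on the same leaf.
\end{proof}

\begin{proof}[Proof of Theorem A]
Choose $F$ with $\phi_F=\phi$, and a constant $C$, such that
$$
\|F\|<C<\wp(\Sigma).
$$
Define $H_\eps$ with this $C$. We use \eqref{near} with $\beta_i=\lambda_i$.

\smallskip
\noindent\textbf{Step 1.} {\em For small $\eps$, alternative {\rm(II)} fails for $H_\eps$.}

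By Lemma \ref{orbits}, constant orbits have action $0$ or $C$. Let $v=(q,p)$ be a nonconstant orbit, with $\eta\neq0$ as in that lemma. By Stokes' theorem,
$$
\Omega(q)=\int_q\lambda_i=\eta_i\qquad\text{for every }i.
$$
Hence $|\eta_1|=|\eta|=|\Omega(q)|\geq\wp(\Sigma)$. In particular there is no such orbit if $\wp(\Sigma)=\infty$. Otherwise \eqref{near} gives
$$
|\Omega(v)|=\Big|\int_v\lambda_1\Big|\geq(1-c\eps)\,\wp(\Sigma)>C
$$
for small $\eps$. Since $0\leq H_\eps\leq C$, the action $H_\eps(v)-\Omega(v)$ lies outside $[0,C]$. So no orbit has action in $(0,\|F\|]$.

\smallskip
\noindent\textbf{Step 2.} {\em End of the proof.}

By Proposition \ref{main}, for every small $\eps$ there is an orbit $v_\eps$ as in (I), with $D=\|F\|+C$. The bound on its action gives
\begin{equation}\label{area}
|\Omega(v_\eps)|\leq D+\max|F|+C.
\end{equation}
Since $\int_{v_\eps}\lambda_i=\Omega(v_\eps)$ for every $i$, Lemma \ref{limit} yields a leafwise intersection point.
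\end{proof}

\begin{Rmk}
Convexity served only to keep the spheres in a compact set. On a geometrically bounded manifold, the monotonicity lemma does this instead. Indeed, away from the support of $K$ a sphere is $J$-holomorphic, with area at most $\int\max|\p_sK_s|\,ds$, and this bound does not depend on $N$. So the proof also covers the setting of \cite{Gu}, without the wideness assumption made there.
\end{Rmk}

\section{On contact and stable coisotropic submanifolds}

When the $\alpha_i$ do not extend to primitives of $\om$, we control their integrals by the energy of the spheres. For a compactly supported 1-form $\beta$ on $M$, let $\kappa(\beta)=\max_{|\xi|=1}|d\beta(\xi,J\xi)|$.

\begin{Prop}\label{refined}
In the setting of Proposition \ref{main}, at least one of the following holds.
\begin{enumerate}
\item[(I$'$)] There is an orbit $v$ as in {\rm(I)} such that $|\Omega(v)-\int_v\beta|\leq(1+\kappa(\beta))D$ whenever $d\beta=\om$ on $\Supp X_F\cup\Supp H$.
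\item[(II$'$)] There is an orbit $v$ as in {\rm(II)} such that $|\int_v\beta|\leq\kappa(\beta)\A_H(v)$ whenever $i_{X_H}d\beta=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
If a 2-form $\theta$ satisfies $i_{X_{K_s}}\theta=0$, then \eqref{Floer} gives $\theta(\p_su_N,\p_tu_N)=\theta(\p_su_N,J\p_su_N)$. We integrate this identity over $[s,\infty)\x S^1$ and use Stokes' theorem.

For $\beta$ as in (I$'$) take $\theta=\om-d\beta$. By \eqref{apriori}, for every $s$,
$$
\Big|\Omega(u_N(s,\cdot))-\int_{u_N(s,\cdot)}\beta\Big|\leq(1+\kappa(\beta))D.
$$
For $\beta$ as in (II$'$) take $\theta=d\beta$ and $s\geq-N$, where $K_s$ is a multiple of $\chi H$. In Case 2, \eqref{tail} gives
$$
\Big|\int_{u_N(s,\cdot)}\beta\Big|\leq\kappa(\beta)\int_s^\infty E_N\leq\kappa(\beta)\,a_N(s).
$$
These inequalities pass to the limits taken in Cases 1 and 2, respectively.
\end{proof}

Let $\Sigma$ be stable. For $b\geq0$, let $\Sol_b$ be the space of solutions $(q,\eta)$ of \eqref{Bo} with $|\eta|\leq b$ and $q$ contractible in $M$. It is compact in the $C^1$-topology, and $\Omega$ is continuous on it.

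The vector fields $R_\eta$ with $|\eta|=1$ form a compact family and vanish nowhere, so the periods of their closed trajectories are bounded below by some $\ell>0$. Thus every solution of \eqref{Bo} with $\eta\neq0$ has $|\eta|\geq\ell$.

\begin{Lemma}\label{stable}
There is $\kappa\geq1$, independent of $F$, with the following property. Let $C>\|F\|+\max_{\Sol_{\kappa\|F\|}}|\Omega|$. If {\rm(II$'$)} holds for $H_\eps$ along a sequence $\eps\to0$, then there is $(q,\eta)\in\Sol_{\kappa\|F\|}$ with
$$
\ell/\kappa\leq|\Omega(q)|\leq\|F\|.
$$
\end{Lemma}

\begin{proof}
Let $\beta_i$ be a compactly supported 1-form which agrees near $\Sigma$ with the pullback of $\alpha_i$ to $U$. Put $\kappa=\max\{1,\kappa(\beta_1),\dots,\kappa(\beta_k)\}$. By \eqref{XH} and stability, $i_{X_{H_\eps}}d\beta_i=0$ for small $\eps$.

The orbit $v_\eps$ given by (II$'$) has action in $(0,C)$, so it is nonconstant. Write $v_\eps=(q_\eps,p_\eps)$ and $\eta_\eps=(C/\eps)\nabla h(p_\eps/\eps)$ as in Lemma \ref{orbits}. Then $\int_{v_\eps}\beta_i=\eta_{\eps,i}$, and hence
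$$
\ell\leq|\eta_\eps|\leq\kappa\,\A_{H_\eps}(v_\eps)\leq\kappa\|F\|.
$$
Along a subsequence, $(q_\eps,\eta_\eps)\to(q,\eta)\in\Sol_{\kappa\|F\|}$ and $p_\eps/\eps\to z$. Since $\eta_\eps$ is bounded, $\nabla h(z)=0$, so $h(z)\in\{0,1\}$. The actions converge to $Ch(z)-\Omega(q)$, which therefore lies in $[\ell/\kappa,\|F\|]$. The choice of $C$ excludes $h(z)=1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $U$ be the given model neighborhood, and take $C$ as in Lemma \ref{stable}. Since $\|F\|<\wp(\Sigma)$, that lemma shows that (II$'$) fails for all small $\eps$. So there are orbits $v_\eps$ as in (I$'$).

On $U$, the forms $\alpha_i+\sum_jp_j\alpha_j$ are primitives of $\om$. Multiply them by a cutoff function which has compact support in $U$ and equals $1$ near $\Sigma\cup\Supp X_F$, and call the results $\beta_i$. By (I$'$) and the bound \eqref{area}, the integrals $\int_{v_\eps}\beta_i$ stay bounded as $\eps\to0$. Now apply Lemma \ref{limit}.
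\end{proof}

\begin{proof}[Proof of Theorem D]
Suppose that $\phi_F$ displaces $\Sigma$, and take $C$ as in Lemma \ref{stable}. For small $\eps$, the map $\phi_F$ also displaces $\Supp H_\eps$. An orbit $v$ as in (I) has both $v(0)$ and $v(\frac12)=\phi_F(v(0))$ in $\Supp H_\eps$, so there is none. Thus (II$'$) holds, and Lemma \ref{stable} gives $(q,\eta)\in\Sol_{\kappa\|F\|}$ with $\ell/\kappa\leq|\Omega(q)|\leq\|F\|$.

Now let $\|F\|\to e(\Sigma)$. By compactness of $\Sol_{\kappa(e(\Sigma)+1)}$, a subsequence of these solutions converges to one with $\ell/\kappa\leq|\Omega(q)|\leq e(\Sigma)$.
\end{proof}

\end{document}
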